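\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\off}{off}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tG}{\tilde G}
\newcommand{\tN}{\tilde N}
\newcommand{\tg}{\tilde g}

\title{Eigenvalue rigidity for random subensembles\\of equiangular tight frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We locate the individual singular values of a random subensemble of a real or complex equiangular tight frame of $n$ vectors.
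When the dimension and the sample size are proportional to $n$, the spectrum is within Kolmogorov distance $n^{-1}$ of the MANOVA law, and the extreme eigenvalues are within $n^{-2/3}$ of its soft edges, up to logarithmic factors.
For these frames, this proves the edge convergence conjectured by Haikin, Zamir and Gavish~\cite{HZG}.
The proof follows the resolvent as the frame vectors are deleted one at a time.
\end{abstract}

\section{Introduction}

A tight frame spreads a signal over more coefficients than its dimension requires.
Let $\Phi$ be a real or complex $d\times n$ matrix whose columns $\varphi_1,\ldots,\varphi_n$ are unit vectors, and put $\gamma:=d/n$.
The columns form a \textbf{unit norm tight frame} if
\[
\Pi:=\gamma\,\Phi^*\Phi
\]
is an orthogonal projection, and an \textbf{equiangular tight frame} if, in addition, the off-diagonal entries of $\Pi$ share one modulus.
In that case $|\Pi_{ab}|^2=\gamma(1-\gamma)/(n-1)$ for $a\neq b$.
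For example, a \textbf{symmetric conference matrix} is a symmetric matrix $S$ with zero diagonal, $\pm1$ entries elsewhere, and $S^2=(n-1)I$.
It yields an equiangular tight frame with $\Pi=\frac12(I+S/\sqrt{n-1})$, and the Paley frames arise in this way.

When coefficients are erased at random, the quality of reconstruction depends on the singular values of the surviving subensemble.
On the basis of experiments, Haikin, Zamir and Gavish~\cite{HZG} conjectured that for equiangular tight frames, the spectrum converges to Wachter's MANOVA law~\cite{Wachter}, that the extreme eigenvalues converge to the edges of that law, and that the rates match those of a Haar-distributed frame.
Magsino, Mixon and Parshall~\cite{MMP} proved the first assertion for symmetric conference matrices, where the limit is a Kesten--McKay law, with almost sure convergence along lacunary sequences.
Kunisky~\cite{Kunisky} then proved it, in probability, for all tight frames of coherence $n^{-1/2+o(1)}$; see also Farrell~\cite{Farrell} on random Fourier frames.
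These theorems give no rate, and they allow $o(n)$ eigenvalues to lie anywhere.

Less is known about the other two assertions.
Chatterjee and Ledoux~\cite{CL} showed that the spectral distribution of a random $m\times m$ principal submatrix of any Hermitian matrix is within about $m^{-1/2}$ of its mean.
The conditioning bounds of Tropp~\cite{TroppCond} for incoherent frames and of Yang~\cite{Yang} for randomized Hadamard frames do not identify the edges.
Kunisky~\cite{Kunisky} gave a sufficient condition for convergence of the largest eigenvalue and verified it for Haar frames, leaving the Paley and Fourier cases, the smallest eigenvalue, and the fluctuations as open problems.
To our knowledge, the available sharp results all use a Haar matrix or matrices with independent entries~\cite{Collins,Johnstone,EF,BES}.
In this paper, the frame is fixed and only the subset is random.

Write $\|A\|_J:=\min_{\beta\in\mathbb{C}}\|A-\beta J\|$, where $J$ is the all-ones matrix and $\|\cdot\|$ is the spectral norm.
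We call a unit norm tight frame \textbf{flat} if
\[
\max_{a\neq b}|\Pi_{ab}|\leq\frac{\log n}{\sqrt n}
\qquad\text{and}\qquad
\Big\|\big(|\Pi_{ab}|^2\,1_{\{a\neq b\}}\big)_{a,b}\Big\|_J\leq\frac{\log n}{\sqrt n}.
\]
Every equiangular tight frame with $n\geq3$ is flat, since the second matrix is then $\frac{\gamma(1-\gamma)}{n-1}(J-I)$.

For $\I\subseteq[n]$ of size $m$, the principal submatrix $\Pi[\I]$ is $\gamma$ times the Gram matrix of $\{\varphi_i\}_{i\in\I}$.
The ranks of $\Pi$ and $I-\Pi$ force it to have $(m-d)_+$ eigenvalues equal to $0$ and $(m+d-n)_+$ equal to $1$.
Discarding these leaves the \textbf{nontrivial eigenvalues}
\[
0\leq\lambda_1\leq\cdots\leq\lambda_q\leq1,\qquad q:=\min\{m,n-m,d,n-d\}.
\]
For $t\in(0,1)$, the \textbf{MANOVA density} is supported on $[r_-(t),r_+(t)]$, where it is given by
\[
f_t(x):=\frac{\sqrt{(r_+(t)-x)(x-r_-(t))}}{2\pi x(1-x)},
\qquad
r_\pm(t):=\Big(\sqrt{t(1-\gamma)}\pm\sqrt{\gamma(1-t)}\Big)^2.
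\]
With this normalization, $n\int f_{m/n}=q$.
Define the \textbf{classical location} $\xi_i$ in the support of $f_{m/n}$ by $n\int_{-\infty}^{\xi_i}f_{m/n}=i$.
Our main result compares $\lambda_i$ with $\xi_i$.

\begin{theorem}
\label{thm.main}
For every $\delta\in(0,\frac12)$, the following holds for all sufficiently large $n$.
Take a flat frame of $n$ vectors, such as a real or complex equiangular tight frame, and draw $\I$ uniformly from the subsets of $[n]$ of size $m$.
Suppose $\gamma$ and $p:=m/n$ lie in $[\delta,1-\delta]$.
Then with probability at least $1-e^{-(\log n)^2/4}$, the nontrivial eigenvalues of $\Pi[\I]$ satisfy:
\begin{itemize}
\item[(i)]
$\displaystyle\sup_{x\in\mathbb{R}}\Big|\#\{i:\lambda_i\leq x\}-n\int_{-\infty}^xf_p\Big|\leq\log^{32}n$.
\item[(ii)]
If $|p+\gamma-1|\geq\delta$, then $|\lambda_q-r_+(p)|\leq n^{-2/3}\log^{52}n$.\\
If $|p-\gamma|\geq\delta$, then $|\lambda_1-r_-(p)|\leq n^{-2/3}\log^{52}n$.
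\item[(iii)]
If both conditions in (ii) hold, then for every $i\in[q]$,
\[
|\lambda_i-\xi_i|\leq\frac{\log^{64}n}{n^{2/3}\min\{i,q+1-i\}^{1/3}}.
\]
\end{itemize}
\end{theorem}

Part~(i) is optimal up to the logarithm, since its left-hand side is always at least $\frac12$.
The scale $n^{-2/3}$ in (ii) is that of the edge fluctuations of a Haar frame~\cite{Collins,Johnstone}.
If $p+\gamma\to1$ or $p-\gamma\to0$, then the relevant edge tends to $1$ or $0$, and (i) already forces the extreme eigenvalue to follow it.
Thus both edges converge for all limiting ratios in $(0,1)$.
We have not optimized the powers of $\log n$, and we prove neither a Tracy--Widom limit nor the exact power laws proposed in~\cite{HZG}.

Flatness is stronger than the incoherence assumed in~\cite{Kunisky}, but incoherence alone does not imply (ii).
Indeed, in the direct sum of two copies of an equiangular tight frame, the number of samples in each copy fluctuates by order $\sqrt n$.
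By the theorem applied to each copy, this moves $\lambda_q$ by order $n^{-1/2}$.

The model in~\cite{MMP} is $X\sim\operatorname{Sub}(S,p)$, the principal submatrix of $S$ that keeps each index independently with probability $p$.
For this model, we obtain the following.

\begin{corollary}
\label{cor.paley}
Fix $p\in(0,\frac12)$, put $v:=1/p$, and let $X_n\sim\operatorname{Sub}(S_n,p)$ for any sequence of symmetric conference matrices $S_n$ of increasing order $n$.
Almost surely, the empirical spectral distribution of $\frac{1}{p\sqrt n}X_n$ converges to the Kesten--McKay law with density $\frac{v\sqrt{4(v-1)-x^2}}{2\pi(v^2-x^2)}$, and its extreme eigenvalues converge to $\pm2\sqrt{v-1}$.
Moreover,
\[
\|X_n\|-2\sqrt{p(1-p)n}\ \longrightarrow\ \mathcal{N}\big(0,(1-2p)^2\big)
\qquad\text{in distribution.}
\]
\end{corollary}

In place of moments, we delete random indices one at a time and move the spectral parameter so that the resolvent is nearly a martingale.
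This is a discrete form of the method of characteristics, which was used for Brownian flows in~\cite{HL,vSW}; see~\cite{HK} for a Bernoulli flow on random graphs.
Our characteristics are those of free compression~\cite{ST}.
The moving barrier that excludes outliers is modeled on Adhikari and Huang~\cite{AH}, and the idea of following squared resolvent entries along a flow comes from work on band matrices~\cite{DY,YY}.
The difficulty here is that each step supplies only one random index.
We overcome it by showing that the matrix of squared resolvent entries stays close to a multiple of $J$ in spectral norm, so that the resolvent inherits the equiangularity of the frame.

Section~2 derives Theorem~\ref{thm.main} and Corollary~\ref{cor.paley} from one resolvent estimate, which is proved in Section~3.

\subsection{Notation}

Put $L:=\log n$ and $\sigma:=\sqrt{\gamma(1-\gamma)}$.
Vectors carry the Euclidean norm, $\one$ is the all-ones vector, $\circ$ is the entrywise product, and $\off(A)$ is $A$ with its diagonal set to zero.
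Passing to a principal submatrix increases neither $\|\cdot\|$ nor the seminorm $\|\cdot\|_J$.
The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $\delta$, and $n$ is always large in terms of $\delta$.
An event holds \textbf{with overwhelming probability} if it fails with probability at most $n^{O(1)}e^{-3L^2/8}$.
An intersection of $n^{O(1)}$ such events is again of this kind.

\section{Proof of the main result}

Our probabilistic tool is the following martingale inequality.

\begin{proposition}[Matrix Freedman inequality, Corollary~1.3 in~\cite{TroppFreedman}]
\label{prop.freedman}
Let $Z_1,\ldots,Z_r$ be a martingale difference sequence of $d_1\times d_2$ matrices with $\|Z_i\|\leq R$ almost surely, and define its variance by
$\mathcal{V}:=\max\{\|\sum_i\E_{i-1}Z_iZ_i^*\|,\|\sum_i\E_{i-1}Z_i^*Z_i\|\}$.
Then for all $x,v>0$,
\[
\mathbb{P}\Big\{\Big\|\sum_iZ_i\Big\|\geq x\text{ and }\mathcal{V}\leq v^2\Big\}
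\leq(d_1+d_2)\exp\Big(\frac{-x^2/2}{v^2+Rx/3}\Big).
\]
\end{proposition}

In particular, if $d_1,d_2\leq n$ and $v,R$ are deterministic, then with overwhelming probability,
\begin{equation}
\label{eq.freedman}
\mathcal{V}\leq v^2\quad\Longrightarrow\quad\Big\|\sum_iZ_i\Big\|\leq Lv+L^2R.
\end{equation}

Next, we describe the limiting resolvent.
The measure
\[
\nu_t:=f_t(x)\,dx+(t-\gamma)_+\,\delta_0+(t+\gamma-1)_+\,\delta_1
\]
has mass $t$.
Its Stieltjes transform $s_t(z):=\int(x-z)^{-1}d\nu_t(x)$ is given by the standard formula
\begin{equation}
\label{eq.stieltjes}
s_t(z)=\frac{\gamma-t-(1-2t)z+\sqrt{Q(z)}}{2z(1-z)}=\frac{2t(1-t)}{\gamma-t-(1-2t)z-\sqrt{Q(z)}},
\end{equation}
where $Q(z):=(z-r_-(t))(z-r_+(t))$ and $\sqrt{Q(z)}\sim z$ at infinity.
(To check this, compute the jump across $[r_-(t),r_+(t)]$ and the residues at $0$ and $1$.)
Put $u_t:=\sqrt{(1-t)/t}$.
Each $z$ in the upper half-plane $\mathbb{C}_+$ corresponds to a unique $u\in\mathbb{C}_+$ with $|u|>u_t$ through the first of the identities
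\begin{equation}
\label{eq.joukowski}
z=t+\gamma-2t\gamma+\sigma\Big(tu+\frac{1-t}{u}\Big),
\qquad
-\frac1{s_t(z)}=1-2\gamma+\sigma\Big(u-\frac1u\Big).
\end{equation}
The second then follows from \eqref{eq.stieltjes}, since $\sqrt{Q(z)}=\sigma(tu-(1-t)/u)$.
Both extend to real $z\in(r_+(t),1)$, with real $u>u_t$.

Now let $\I_n:=[n]$, and obtain $\I_{k-1}$ from $\I_k$ by deleting a uniformly random element $j_k$.
Then $\I_m$ is distributed as $\I$.
Put $\Pi_k:=\Pi[\I_k]$.
Given $z\in\mathbb{C}_+$, put $s:=s_p(z)$ and $\rho:=\Im s/|s|$, and for $m\leq k\leq n$ define
\[
z_k:=z-\frac{k-m}{ns},
\qquad
G_k:=\frac1s(\Pi_k-z_k)^{-1},
\qquad
\theta_k:=\frac{|s|\Im z_k}{\rho}=\theta_m+\frac{k-m}{n}.
\]
Cauchy--Schwarz gives $|s|^2\leq p\Im s/\Im z$.
Hence $\theta_m\leq p$, and so $0<\theta_k\leq1$.
The initial matrix $G_n$ is explicit.
Taking $t=p$ in \eqref{eq.joukowski} gives $z_n=1-\gamma+\sigma u$ and $z_n(1-z_n)=\sigma u/s$.
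Since $(\Pi-w)^{-1}=(\Pi-1+w)/(w(1-w))$, we obtain
\begin{equation}
\label{eq.initial}
G_n=I+\frac{\off(\Pi)}{\sigma u},\qquad|\sigma u|\gtrsim1.
\end{equation}
The next lemma carries this information from $k=n$ down to $k=m$.

\begin{lemma}[Key resolvent lemma]
\label{lem.key}
Let the frame be flat with $\gamma,p\in[\delta,1-\delta]$.
Fix $z\in\mathbb{C}_+$ with $n\Im z\Im s\geq L^{30}$, and fix $\tau\in[\rho,1]$.
With overwhelming probability, if
\begin{equation}
\label{eq.norm condition}
\frac1n\sum_{l=k+1}^n\|G_l\|^2\leq\frac1{\tau^2\theta_k}\qquad\text{for all }m\leq k<n,
\end{equation}
then
\[
\max_{a,b\in\I_m}\big|(G_m-p^{-1}I)_{ab}\big|\leq\frac{L^4}{\sqrt{n\theta_m}}
\qquad\text{and}\qquad
|\tr G_m-n|\lesssim\frac{L^{10}}{\tau\theta_m}.
\]
\end{lemma}

Since $\|G_l\|\leq1/(\rho\theta_l)$, condition \eqref{eq.norm condition} always holds for $\tau=\rho$.
This choice gives a local law: for fixed $z$ with $n\Im z\Im s\geq L^{30}$, with overwhelming probability,
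\begin{equation}
\label{eq.local law}
\max_{a,b}\Big|\Big((\Pi_m-z)^{-1}-\frac spI\Big)_{ab}\Big|\leq L^4\sqrt{\frac{\Im s}{n\Im z}},
\qquad
\big|\tr(\Pi_m-z)^{-1}-ns\big|\lesssim\frac{L^{10}}{\Im z}.
\end{equation}
We postpone the proof of Lemma~\ref{lem.key} to Section~3, and first use \eqref{eq.local law} to count eigenvalues.

\begin{lemma}
\label{lem.counting}
Put $\zeta:=\sum_{i=1}^q\delta_{\lambda_i}-nf_p(y)\,dy$.
With overwhelming probability, $|\zeta(-\infty,x]|\lesssim L^{31}$ for all $x\in\mathbb{R}$.
\end{lemma}

\begin{proof}
The signed measure $\zeta$ has total mass zero and is supported in $[0,1]$, so we may take $x\in[0,1]$.
The discarded eigenvalues cancel the atoms of $n\nu_p$, so the Stieltjes transform of $\zeta$ is $T(z):=\tr(\Pi_m-z)^{-1}-ns_p(z)$.
We claim that for each fixed $x$ and $\eta>0$, with overwhelming probability,
\begin{equation}
\label{eq.all scales}
|T(x+\mathrm{i}\eta)|\lesssim L^{30}/\eta.
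\end{equation}
The function $\eta\mapsto n\eta\Im s_p(x+\mathrm{i}\eta)$ increases continuously to $m$.
If its value at $\eta$ is at least $L^{30}$, then \eqref{eq.local law} applies.
Otherwise it equals $L^{30}$ at some $\eta_*>\eta$, and we apply \eqref{eq.local law} at $z_*:=x+\mathrm{i}\eta_*$.
The Stieltjes transform $U$ of any positive measure satisfies
\[
|U'(x+\mathrm{i}y)|\leq\frac{\Im U(x+\mathrm{i}y)}{y}\leq\frac{\eta_*\Im U(z_*)}{y^2}\qquad(0<y\leq\eta_*).
\]
For both terms of $T$, the last numerator is $O(L^{30})$, so integrating over $[\eta,\eta_*]$ proves \eqref{eq.all scales}.
Since $|T'(z)|\leq2n/(\Im z)^2$, a union bound over a grid of mesh $n^{-7}$ makes \eqref{eq.all scales} simultaneous for $x\in[0,1]$ and $\eta\in[n^{-2},n]$.
For $\eta\geq n$, we have $|T(x+\mathrm{i}\eta)|\lesssim n/\eta^2$ because $\zeta$ has mass zero.
With $\eta_0:=n^{-2}$, it follows that
\[
\Big|\int\Big(\frac12-\frac1\pi\arctan\frac{y-x}{\eta_0}\Big)d\zeta(y)\Big|
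=\frac1\pi\Big|\int_{\eta_0}^\infty\Re T(x+\mathrm{i}\eta)\,d\eta\Big|\lesssim L^{31}.
\]
The integrand on the left differs from $1_{\{y\leq x\}}$ by $O(\min\{1,\eta_0/|y-x|\})$.
Also, $f_p(y)\leq(y(1-y))^{-1/2}$, so for $\eta\in[\eta_0,n]$,
\[
|\zeta|[x-\eta,x+\eta]\leq2\eta|T(x+\mathrm{i}\eta)|+4n\int\frac{\eta^2f_p(y)\,dy}{(y-x)^2+\eta^2}\lesssim L^{30}+n\sqrt\eta.
\]
Replacing the integrand by $1_{\{y\leq x\}}$ therefore costs $O(\sum_{i\geq0}2^{-i}(L^{30}+2^{i/2}))=O(L^{30})$.
\end{proof}

Lemma~\ref{lem.counting} still permits a few outliers.
To exclude them, we show that the largest eigenvalue never crosses a moving barrier.
Its position at earlier steps will let us take $\tau$ much larger than $\rho$.

\begin{lemma}
\label{lem.edge}
If $p+\gamma\leq1-\delta$, then $\lambda_{\max}(\Pi_m)\leq r_+(p)+L^{52}n^{-2/3}$ with overwhelming probability.
\end{lemma}

\begin{proof}
Define
\[
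\kappa(t):=L^{52}n^{-2/3}+\sigma(t-p)^2,\qquad\chi(t):=r_+(t)+\kappa(t).
\]
We have $r_+''\leq-4\sigma$, $r_+(1-\gamma)=1$ and $r_+'(1-\gamma)=0$.
Hence $\chi$ is concave, increasing and $O(1)$-Lipschitz on $[p,1-\gamma]$, and $\chi(1-\gamma)\geq1+\sigma\delta^2$.
The least integer $k_1\geq m$ with $\chi(k_1/n)\geq1$ therefore satisfies $1-\gamma-k_1/n\gtrsim1$.
We prove $\lambda_{\max}(\Pi_k)\leq\chi(k/n)$ for $m\leq k\leq k_1$ by downward induction.
The case $k=k_1$ is trivial, and each further step uses two events of overwhelming probability.

Fix $m\leq k<k_1$, and put $t:=k/n$, $x:=\chi(t)<1$ and $\kappa:=\kappa(t)$.
For $l\geq k$, put $\Delta_l:=(l-k)/n$.
The induction hypothesis and concavity give
\begin{equation}
\label{eq.tangent}
\lambda_{\max}(\Pi_l)\leq x+\chi'(t)\Delta_l
\end{equation}
for $k<l\leq k_1$.
This extends to $l>k_1$, where the right-hand side is at least $1$.
Put $\eta:=L^{16}\kappa^{1/4}n^{-1/2}$, so that $n^{-2/3}\leq\eta\leq L^{-23}\kappa$.
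We will apply Lemma~\ref{lem.key}, with $k$ in place of $m$, at both points $z\in\{x+\mathrm{i}\eta,x+2\mathrm{i}\eta\}$.

Since $1-\gamma-t\gtrsim1$, the measure $\nu_t$ is supported in $[0,r_+(t)]$, and $f_t(y)\asymp\sqrt{r_+(t)-y}$ on the upper half of $[r_-(t),r_+(t)]$.
Consequently,
\[
|s_t(x)|\asymp1,\qquad
\int\frac{d\nu_t(y)}{(x-y)^2}\asymp\kappa^{-1/2},\qquad
\int\frac{d\nu_t(y)}{(x-y)^4}\lesssim\kappa^{-5/2}.
\]
Thus $s=s_t(z)$ satisfies $|s-s_t(x)|\lesssim\eta/\sqrt\kappa\leq L^{-23}\sqrt\kappa$, and
\[
|s|\asymp1,\qquad\rho\asymp\eta/\sqrt\kappa,\qquad\theta_k\asymp\sqrt\kappa,\qquad n\Im z\Im s\asymp L^{32}.
\]
Let $u>u_t$ correspond to the real point $x$ in \eqref{eq.joukowski}.
Then $\kappa=\sigma t(u-u_t)^2/u$, while $r_+'(t)=1-2\gamma+\sigma(u_t-1/u_t)$.
Since $tu_t\leq\frac12$, we get
\[
-\frac1{s_t(x)}-r_+'(t)
=\sqrt{\frac{\sigma\kappa}t}\Big(\sqrt u+\frac1{u_t\sqrt u}\Big)
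\geq2\sqrt{\frac{\sigma\kappa}{tu_t}}\geq\sqrt{8\sigma\kappa}.
\]
On the other hand, $\kappa'(t)\leq2\sqrt{\sigma\kappa}$, and so $\Re(-1/s)-\chi'(t)\gtrsim\sqrt\kappa$.
Now $\Re z_l=x+\Re(-1/s)\Delta_l$ and $\Im z_l\geq\eta$, so \eqref{eq.tangent} gives $\|G_l\|\lesssim(\eta+\sqrt\kappa\Delta_l)^{-1}$ for $l>k$.
Hence for $k\leq i<n$,
\[
\frac{\theta_i}n\sum_{l>i}\|G_l\|^2
\lesssim\frac{\sqrt\kappa+\Delta_i}{\sqrt\kappa(\eta+\sqrt\kappa\Delta_i)}\leq\frac1\eta+\frac1\kappa\leq\frac2\eta.
\]
Thus \eqref{eq.norm condition} holds with $\tau=c\sqrt\eta\in[\rho,1]$ for a constant $c>0$, and Lemma~\ref{lem.key} yields
\[
|\tr(\Pi_k-z)^{-1}-ns_t(z)|\lesssim\frac{L^{10}}{\sqrt{\eta\kappa}}\leq\frac1{L\eta}
\]
at both points.
We combine the two estimates using the positive kernel
\[
K(y):=\eta\Im\Big(\frac1{y-x-\mathrm{i}\eta}-\frac{1/2}{y-x-2\mathrm{i}\eta}\Big)
=\frac{3\eta^4}{((y-x)^2+\eta^2)((y-x)^2+4\eta^2)}.
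\]
Since $n\int K\,d\nu_t\lesssim n\eta^4\kappa^{-5/2}=L^{32}(\eta/\kappa)^2\leq L^{-14}$, we obtain $\tr K(\Pi_k)\lesssim1/L$.
But $K\geq3/10$ on $[x,x+\eta]$, so this interval contains no eigenvalue of $\Pi_k$.
Finally, interlacing and \eqref{eq.tangent} give $\lambda_{\max}(\Pi_k)\leq\lambda_{\max}(\Pi_{k+1})\leq x+O(1/n)\leq x+\eta$.
Hence $\lambda_{\max}(\Pi_k)<x$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Part~(i) follows from Lemma~\ref{lem.counting}.
For (ii), put $\kappa_0:=L^{52}n^{-2/3}$, and first suppose $p+\gamma\leq1-\delta$.
Lemma~\ref{lem.edge} gives $\lambda_q\leq r_+(p)+\kappa_0$.
The interval $(r_+(p)-\kappa_0,r_+(p)]$ has mass $\gtrsim L^{78}$ under $nf_p$, so (i) gives $\lambda_q>r_+(p)-\kappa_0$.

The other cases follow from two symmetries.
We may replace $\Pi$ by $I-\Pi$, which belongs to a flat frame with ratio $1-\gamma$, and we may replace $\I$ by $\I^c$.
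Each replacement sends $r_\pm$ to $1-r_\mp$ and each nontrivial eigenvalue $\lambda$ to $1-\lambda$.
For the second replacement, this holds because $\gamma\Phi_\I\Phi_\I^*+\gamma\Phi_{\I^c}\Phi_{\I^c}^*=I$, where $\Phi_\I$ collects the columns in $\I$, and the spectrum of $\gamma\Phi_\I\Phi_\I^*$ consists of $\lambda_1,\ldots,\lambda_q$ together with $(d-m)_+$ zeros and $(m+d-n)_+$ ones.
The first replacement handles $\lambda_1$ when $p\leq\gamma-\delta$, the second handles $\lambda_1$ when $p\geq\gamma+\delta$, and their composition handles $\lambda_q$ when $p+\gamma\geq1+\delta$.

For (iii), the hypotheses give $f_p(x)\asymp\sqrt{(r_+(p)-x)(x-r_-(p))}$, and (i) gives $n|\int_{\xi_i}^{\lambda_i}f_p|\leq L^{32}$.
Put $i':=\min\{i,q+1-i\}$.
If $i'>3L^{32}$, then $f_p\gtrsim(i'/n)^{1/3}$ between $\lambda_i$ and $\xi_i$, which proves the claim.
Otherwise, by (i) and (ii), both points lie within $\kappa_0$ of the same edge, and the claim follows since $2L^{52}(3L^{32})^{1/3}\leq L^{64}$.
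\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.paley}]
Let $tn$ be the size of $X_n$.
Given $t$, the index set is uniform, and Hoeffding's inequality gives $|t-p|\leq L/\sqrt n$ with overwhelming probability.
For such $t$, every eigenvalue is nontrivial, and all parts of Theorem~\ref{thm.main} apply with $\gamma=\frac12$ and $\delta=\frac12\min\{p,\frac12-p\}$.
The eigenvalues of $X_n$ are $\sqrt{n-1}(2\lambda_i-1)$, so the extreme ones equal
\[
\pm2\sqrt{t(1-t)n}+O(n^{-1/6}L^{52}).
\]
Also, $f_t\to f_p$ in $L^1(\mathbb{R})$ as $t\to p$, and the map $y\mapsto(2y-1)/p$ carries $f_p/p$ to the Kesten--McKay density.
The failure probabilities are summable, so the almost sure statements follow from the Borel--Cantelli lemma.
The last statement follows from the central limit theorem $\sqrt n(t-p)\to\mathcal{N}(0,p(1-p))$, since $2\sqrt{t(1-t)}$ has derivative $(1-2p)/\sqrt{p(1-p)}$ at $p$.
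\end{proof}

\section{Proof of Lemma~\ref{lem.key}}

We use the control parameters
\[
\psi_k:=\frac1{\sqrt{n\theta_k}},\qquad
\Lambda_k:=L^4\psi_k,\qquad
\Omega_k:=\frac{L\Lambda_k}{\tau\theta_k},\qquad
\Gamma_k:=\|G_k\|+\frac1{\theta_k}.
\]
The first three are deterministic and decreasing in $k$.
The hypothesis on $z$ reads $n\theta_m\rho^2\geq L^{30}$, and so
\begin{equation}
\label{eq.small}
\psi_k\leq L^{-15}\rho,\qquad
\theta_k\Omega_k\leq L^{-10},\qquad
\Gamma_k\leq\frac2{\rho\theta_k},\qquad
\frac{\Gamma_k}n\leq\psi_k.
\end{equation}
We use these bounds freely, along with the integral comparison $\frac1n\sum_{l>k}\theta_l^{-1-c}\leq c^{-1}\theta_k^{-c}$ for $c>0$.
When \eqref{eq.norm condition} holds, we also have
\begin{equation}
\label{eq.gamma sum}
\frac1n\sum_{l>k}\Gamma_l^2\leq\frac4{\tau^2\theta_k},
\qquad
\frac1n\sum_{l>k}\frac{\Gamma_l}{\theta_l}\leq\frac2{\tau\theta_k},
\end{equation}
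where the second bound follows from the first by Cauchy--Schwarz.

Put $W_k:=G_k-\frac nkI$, and call $k$ \textbf{good} if every entry of $W_k$ has modulus at most $\Lambda_k$.
By \eqref{eq.initial} and flatness, $n$ is good.
We will show by downward induction that every $k\geq m$ is good.
Two elementary lemmas come first.

\begin{lemma}
\label{lem.algebra}
For $k\times k$ matrices $A,B,C$ and vectors $x,y$, each of the following holds:
\begin{itemize}
\item[(i)] If the rows of $A$ have norm at most $\alpha$ and the columns of $B$ have norm at most $\alpha'$, then $\|(AB)\circ C\|\leq\alpha\alpha'\|C\|$.
\item[(ii)] $\|A^2\|_J\leq(\|A\|+2\|A\|_J)\|A\|_J$.
\item[(iii)] $|y^\top Ax|\leq\frac2k\|A\||\one^\top x||\one^\top y|+\|A\|_J\|x\|\|y\|$, and so $\|Ax\|\leq\frac2{\sqrt k}\|A\||\one^\top x|+\|A\|_J\|x\|$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), write $(AB)\circ C=\sum_j\diag(Ae_j)\,C\diag(B^\top e_j)$, test against two unit vectors, and apply Cauchy--Schwarz in $j$.
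Next, write $A=\beta J+E$ with $\|E\|=\|A\|_J$.
Then $k|\beta|\leq\|A\|+\|E\|\leq2\|A\|$, which gives (iii).
With $P:=J/k$, the matrix $A^2$ differs by a multiple of $J$ from
\[
k\beta\big(PE(I-P)+(I-P)EP\big)+E^2.
\]
The matrix in parentheses is block off-diagonal, so its norm is at most $\|E\|$.
This gives (ii).
\end{proof}

\begin{lemma}
\label{lem.gronwall}
Suppose nonnegative sequences satisfy $x_k\leq y_k+\sum_{l>k}\alpha_lx_l$ for $k_0\leq k\leq n$, where $k_0\geq m$ and $y_k$ is nonincreasing in $k$.
\begin{itemize}
\item[(i)] If $\alpha_l\lesssim1/n$, then $x_k\lesssim y_k$.
\item[(ii)] If $\alpha_l\leq\frac{1+1/L}{n\theta_l}+O(\frac1n)$, then $x_k\lesssim y_k+\frac1{n\theta_k}\sum_{l>k}y_l$.
\end{itemize}
\end{lemma}

\begin{proof}
Iterating gives $x_k\leq y_k+\sum_{l>k}\alpha_ly_l\prod_{k<i<l}(1+\alpha_i)$.
In (i), the product is $O(1)$.
In (ii), it is $O(\theta_l/\theta_k)$, because $\sum_{k<i<l}\frac1{n\theta_i}\leq\log(\theta_l/\theta_k)\leq L$.
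\end{proof}

We now examine the step from a good $k>m$ to $k-1$.
Put $t:=k/n$ and suppress the subscript $k$.
The step first moves the spectral parameter, producing
\[
\tG:=\frac1s(\Pi_k-z_{k-1})^{-1}=(I-G/n)^{-1}G,
\qquad
V:=\tG-G=\frac1nG\tG.
\]
Split $\tG=D+H$ into its diagonal and off-diagonal parts, and write $D=t^{-1}I+\diag(\tg)$.
The step then deletes $j=j_k$, and the Schur complement formula gives
\begin{equation}
\label{eq.G step}
G_{k-1}=(\tG-R_j)[\I_{k-1}],\qquad R_j:=\frac{He_je_j^\top H}{D_{jj}}.
\end{equation}
Let $A^\sharp$ denote either the entrywise conjugate of $A$ or its transpose; we will need both choices.
Define
\[
N:=\off(G\circ G^\sharp),\qquad\tN:=H\circ H^\sharp,\qquad C:=(DD^\sharp)^{-1}.
\]
For either choice, $R_j\circ R_j^\sharp=C_{jj}\tN e_je_j^\top\tN$, and \eqref{eq.G step} gives
\begin{equation}
\label{eq.N step}
N_{k-1}=(\tN+Y_j)[\I_{k-1}],\qquad
Y_j:=-R_j\circ H^\sharp-H\circ R_j^\sharp+\off(R_j\circ R_j^\sharp).
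\end{equation}

\begin{lemma}
\label{lem.a priori}
If $k>m$ is good, then each of the following holds:
\begin{itemize}
\item[(i)] Every row and column of $G$ and $\tG$ has squared norm at most $(1+L^{-2})/(t\theta)$.
The same quantity bounds $\|\tN\|$.
Also, $\|\tG\|,\|H\|\lesssim\Gamma$.
\item[(ii)] The entries of $V$ are $O(\psi^2)$, and those of $H$ and $\tg$ are $O(\Lambda)$.
The rows and columns of $\tN$ have norm $O(\Lambda\theta^{-1/2})$.
\item[(iii)] $\|\tN-N\|\lesssim\psi/\theta$, and the rows and columns of $\tN-N$ have norm $O(\psi^2\theta^{-1/2})$.
\end{itemize}
\end{lemma}

\begin{proof}
The resolvent identity gives
\[
(GG^*)_{aa}=(G^*G)_{aa}=\frac{\Im(sG_{aa})}{|s|\rho\theta}\leq\frac1\theta\Big(\frac1t+\frac\Lambda\rho\Big).
\]
Here $\Lambda/\rho\leq L^{-11}$.
The factor $(I-G/n)^{-1}$ commutes with $G$ and has norm at most $1+2\psi$, which gives the bounds for $\tG$ and $H$ in (i).
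By Cauchy--Schwarz, the absolute row and column sums of $\tN$ are at most $(1+L^{-2})/(t\theta)$, and hence so is $\|\tN\|$.
Cauchy--Schwarz also gives $|V_{ab}|\lesssim1/(n\theta)=\psi^2$, and (ii) follows.
For (iii), write
\begin{equation}
\label{eq.shift}
\tN-N=V\circ H^\sharp+H\circ V^\sharp-\off(V\circ V^\sharp).
\end{equation}
Lemma~\ref{lem.algebra}(i) gives $\|V\circ A\|\lesssim\psi^2\|A\|$ for every $A$, and $\|V\|\lesssim\Gamma^2/n\leq\psi\Gamma$.
Thus $\|\tN-N\|\lesssim\psi^2\Gamma\lesssim\psi/\theta$.
The row and column bounds follow from \eqref{eq.shift}, (i) and (ii).
\end{proof}

Let $\E_j$ denote the average over $j\in\I_k$.
The \textbf{drifts} of $G$ and $N$ are
\[
\mathcal{D}:=V-\E_jR_j,\qquad\mathcal{E}:=\tN-N+\E_jY_j.
\]
The path $z_k$ was chosen so that the two terms of $\mathcal{D}$ nearly cancel.

\begin{lemma}
\label{lem.drift}
If $k>m$ is good, then
\[
\mathcal{D}=\frac1k(D+2H)+\frac1n\tG B\tG,
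\qquad
\mathcal{E}=\frac4k\tN+\frac1k\off(\tN C\tN)+\mathcal{E}',
\]
where $B$ and $\mathcal{E}'$ satisfy
\[
\|B-t\diag(\tg)\|\lesssim\Lambda^2+\frac\Gamma n\lesssim\psi,
\qquad
\|\mathcal{E}'\|\lesssim\frac{\Lambda\Gamma}{n\theta},
\]
and the rows and columns of $\mathcal{E}'$ have norm $O(n^{-1}\psi\theta^{-3/2})$.
\end{lemma}

\begin{proof}
We have $V=\frac1n\tG(I-G/n)\tG$ and $\E_jR_j=\frac1kHD^{-1}H=\frac1k(\tG D^{-1}\tG-D-2H)$.
This proves the first identity with $B:=I-(tD)^{-1}-G/n$.
Expanding $(tD)^{-1}=(I+t\diag(\tg))^{-1}$ gives the estimate for $B$, and in particular $\|B\|\lesssim\Lambda$.
By \eqref{eq.N step} and \eqref{eq.shift}, the second identity holds with
\[
\mathcal{E}':=\frac1n(\tG B\tG)\circ H^\sharp+\frac1nH\circ(\tG B\tG)^\sharp-\off(V\circ V^\sharp).
\]
By Lemma~\ref{lem.algebra}(i), the first two terms have norm $O(\Lambda\Gamma/(n\theta))$, and the last has norm $O(\psi^3\Gamma)$, which is smaller.
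The rows and columns of $\tG B\tG$ and $V$ have norm $O(\Lambda\Gamma\theta^{-1/2})$ and $O(n^{-1}\Gamma\theta^{-1/2})$, respectively.
By Lemma~\ref{lem.a priori}(ii), those of $\mathcal{E}'$ then have norm $O(n^{-1}\Lambda^2\Gamma\theta^{-1/2})$.
Finally, $\Lambda^2\Gamma\lesssim\psi/\theta$.
\end{proof}

Summing \eqref{eq.G step} and \eqref{eq.N step} over the steps, with matrices extended by zero as needed, gives
\begin{align}
\label{eq.W sum}
W_k&=\Big(W_n+\sum_{l>k}\Big(\mathcal{D}_l-\frac n{l(l-1)}I\Big)-\sum_{l>k}(R_{j_l}-\E_jR_j)\Big)[\I_k],\\
\label{eq.N sum}
N_k&=\Big(N_n+\sum_{l>k}\mathcal{E}_l+\sum_{l>k}(Y_{j_l}-\E_jY_j)\Big)[\I_k].
\end{align}
Each summand is formed at step $l$.
Before restriction to $\I_k$, the last sum in each line is a martingale in decreasing $k$.

We apply \eqref{eq.freedman} with the following convention.
A martingale increment at step $l$ is replaced by zero unless $l$ is good, which is known before $j_l$ is drawn.
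Our bounds $R$ will use only the goodness of $l$, and so they hold surely.
Our variance bounds may use earlier conclusions, as \eqref{eq.freedman} permits.
Centering at most doubles $R$ and does not increase second moments.
There are $n^{O(1)}$ applications in total, each with deterministic $v$ and $R$.
\emph{From now on, we work on the event that all of these implications hold and that \eqref{eq.norm condition} holds.
We fix $k_0\geq m$ such that every $l>k_0$ is good.}

\begin{lemma}
\label{lem.flat}
For both choices of $\sharp$ and every $k\geq k_0$, it holds that $\|N_k\|_J\lesssim\Omega_k$.
For $k>k_0$, the same bound holds for $\|\tN_k\|_J$.
\end{lemma}

\begin{proof}
We first claim that at each good step,
\begin{equation}
\label{eq.Y bounds}
\|Y_j\|\lesssim\Lambda^2\Gamma,\qquad
\|\E_jY_jY_j^*\|+\|\E_jY_j^*Y_j\|\lesssim\frac{\Lambda^2\Gamma^2}{n\theta}.
\end{equation}
It suffices to check this for each term of $Y_j$.
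We have $R_j\circ H^\sharp=D_{jj}^{-1}P_jH^\sharp Q_j$ with $P_j:=\diag(He_j)$ and $Q_j:=\diag(H^\top e_j)$.
By Lemma~\ref{lem.a priori},
\[
\|P_j\|,\|Q_j\|\lesssim\Lambda,\qquad
\Big\|\sum_jP_jP_j^*\Big\|,\Big\|\sum_jQ_j^*Q_j\Big\|\lesssim\frac1\theta.
\]
This gives \eqref{eq.Y bounds} for that term, and hence also for $H\circ R_j^\sharp=(R_j\circ H^\sharp)^\sharp$.
The matrix $C_{jj}\tN e_je_j^\top\tN$ has norm $O(\Lambda^2/\theta)$ and second moments $O(\Lambda^2\|\tN\|^2/(n\theta))$, and its diagonal part has norm $O(\Lambda^4)=O(\Lambda\psi)$.
Since $\|\tN\|\lesssim1/\theta\leq\Gamma$, the claim follows.

By \eqref{eq.freedman}, \eqref{eq.gamma sum} and \eqref{eq.Y bounds}, the martingale in \eqref{eq.N sum} has norm
\[
\lesssim\frac{L\Lambda_k}{\tau\theta_k}+\frac{L^2\Lambda_k^2}{\rho\theta_k}\lesssim\Omega_k.
\]
Flatness and \eqref{eq.initial} give $\|N_n\|_J\lesssim L/\sqrt n\leq\Omega_k$.
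It remains to treat the drift at a step $l>k$, where $t=l/n$.
We have $\|C-t^2I\|\lesssim\Lambda$, and the diagonal entries of $\tN C\tN$ are $O(\Lambda^2/\theta)$.
Lemmas~\ref{lem.drift} and~\ref{lem.algebra}(ii) therefore give
\[
\|\mathcal{E}_l\|_J\leq\Big(\frac4l+\frac{t^2}l\big(\|\tN\|+2\|\tN\|_J\big)\Big)\|\tN\|_J+O\Big(\frac{\Lambda\Gamma}{n\theta}\Big).
\]
Suppose that $\|N_l\|_J\leq L^{-2}/\theta_l$ for all $l>k$.
Then Lemma~\ref{lem.a priori} turns this into
\[
\|\mathcal{E}_l\|_J\leq\Big(\frac{1+1/L}{n\theta_l}+O\Big(\frac1n\Big)\Big)\|N_l\|_J+O\Big(\frac{\Lambda_l\Gamma_l}{n\theta_l}\Big).
\]
By \eqref{eq.gamma sum}, the last terms sum over $l>i$ to $O(\Omega_i)$ for each $i\geq k$.
Since $\Omega_i$ is proportional to $\theta_i^{-3/2}$, Lemma~\ref{lem.gronwall}(ii) gives $\|N_k\|_J\lesssim\Omega_k$, with a constant depending only on $\delta$.
As $\Omega_k\leq L^{-10}/\theta_k$, our supposition now holds at $k$ as well, and downward induction removes it.
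The bound for $\tN_k$ follows from Lemma~\ref{lem.a priori}(iii).
\end{proof}

Next, we improve the row bound in Lemma~\ref{lem.a priori}(ii) by a factor of $L^3$.
This gain is what closes the induction.

\begin{lemma}
\label{lem.rows}
At every step $k>k_0$ and for all $a,b\in\I_k$, it holds that $\sum_j|H_{aj}H_{jb}|^2\lesssim L^2\psi^2/\theta$.
\end{lemma}

\begin{proof}
Let $\sharp$ be conjugation, so that $\tN_{ab}=|H_{ab}|^2$.
By Cauchy--Schwarz and Lemma~\ref{lem.a priori}(iii), it suffices to show that the rows and columns of $N_k$ have norm $O(L\psi_k\theta_k^{-1/2})$.
We treat row $a$; the argument for columns is its transpose.

At a step $l>k_0$, put $x:=\tN^\top e_a$.
Then $\one^\top x\lesssim1/\theta$ and $\|x\|\lesssim\Lambda\theta^{-1/2}$, so Lemmas~\ref{lem.algebra}(iii) and~\ref{lem.flat} give
\[
\|\tN^\top x\|\lesssim\frac1{\sqrt n\,\theta^2}+\frac{\Omega\Lambda}{\sqrt\theta}\lesssim\frac\psi{\theta^{3/2}},
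\qquad
x^\top\tN x\lesssim\frac1{n\theta^3}+\frac{\Omega\Lambda^2}\theta\lesssim\frac{\psi^2}{\theta^2}.
\]
The matrix $\tN C\tN$ is entrywise bounded by a constant multiple of $\tN^2$.
Hence Lemma~\ref{lem.drift} gives
\[
\|e_a^\top\mathcal{E}\|\lesssim\frac1n\big(\|e_a^\top N\|+\psi\theta^{-3/2}\big).
\]
Next, $|(Y_j)_{ab}|\lesssim|H_{aj}H_{jb}H_{ab}|+|H_{aj}H_{jb}|^2$, and so
\[
\|e_a^\top Y_j\|\lesssim\frac{\Lambda^2}{\sqrt\theta},
\qquad
\E_j\|e_a^\top Y_j\|^2\lesssim\frac1n\Big(x^\top\tN x+\frac{\Lambda^4}{\theta^2}\Big)\lesssim\frac{\psi^2}{n\theta^2}.
\]
These variances sum over $l>k$ to $O(\psi_k^2/\theta_k)$.
By \eqref{eq.freedman}, row $a$ of the martingale in \eqref{eq.N sum} has norm $O(L\psi_k\theta_k^{-1/2})$.
So does row $a$ of $N_n$, since $\sum_{b\neq a}|\Pi_{ab}|^4\leq L^2/n$.
As $\frac1n\sum_{l>k}\psi_l\theta_l^{-3/2}\leq\psi_k\theta_k^{-1/2}$, Lemma~\ref{lem.gronwall}(i) finishes the proof.
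\end{proof}

\begin{lemma}
\label{lem.trace}
For every $k\geq k_0$, it holds that $|\tr G_k-n|\lesssim L^{10}/(\tau\theta_k)$.
For $k>k_0$, the same bound holds for $|\one^\top\tg_k|$.
\end{lemma}

\begin{proof}
Let $\sharp$ be transposition, and consider a step $l>k_0$, where $t=l/n$.
Put $h_j:=(\tG^2)_{jj}=D_{jj}^2+(\tN\one)_j$ and $h_0:=\E_jh_j$.
Lemmas~\ref{lem.a priori} and~\ref{lem.flat} give
\begin{equation}
\label{eq.h}
|h_j|\leq\frac{1+L^{-2}}{t\theta},\qquad
\E_j|h_j-h_0|^2\lesssim\Lambda^2+\|\tN\|_J^2\lesssim\Omega^2.
\end{equation}
By \eqref{eq.G step}, $\tr G_{l-1}=\tr\tG-h_j/D_{jj}$ with $j=j_l$.
The random term is $O(1/\theta)$, and its conditional variance is $O(\Omega^2+\Lambda^2/\theta^2)=O(\Omega^2)$.
Since $\sum_{l>k}\Omega_l^2\leq L^{10}/(\tau\theta_k)^2$, the martingale part of $\tr G_k$ is $O(L^6/(\tau\theta_k))$ by \eqref{eq.freedman}.

By Lemma~\ref{lem.drift} and \eqref{eq.h}, the conditional mean of $\tr G_{l-1}-\tr G_l$ is
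\begin{align*}
\tr\mathcal{D}-\frac1l\tr D
=\frac1n\tr(\tG B\tG)
&=\frac tn\sum_j\tg_jh_j+O\Big(\frac{\Lambda^2}\theta+\frac\Gamma{n\theta}\Big)\\
&=\frac{th_0}n\,\one^\top\tg+O\Big(\Lambda\Omega+\frac\Gamma{n\theta}\Big).
\end{align*}
Here $\one^\top\tg=\tr\tG-n=\tr G_l-n+O(1/\theta)$, so this mean has modulus at most
\[
\frac{1+L^{-2}}{n\theta_l}|\tr G_l-n|+O\Big(\Lambda_l\Omega_l+\frac{\Gamma_l}{n\theta_l}\Big).
\]
The error terms sum over $l>k$ to $O(L^9/(\tau\theta_k))$, and $\tr G_n=n$.
Lemma~\ref{lem.gronwall}(ii) costs one more factor of $L$, and both claims follow.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.key}]
It suffices to show that $k_0$ is good.
Indeed, induction then shows that every $k\geq m$ is good, which gives the first conclusion, and Lemma~\ref{lem.trace} with $k_0=m$ gives the second.

Consider the drift in \eqref{eq.W sum} at a step $l>k_0$.
In Lemma~\ref{lem.drift}, replacing $B$ by $t\diag(\tg)$ changes each entry of $\mathcal{D}$ by $O(\psi/(n\theta))$.
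The terms with $j\in\{a,b\}$ in $\sum_j\tG_{aj}\tg_j\tG_{jb}$ are $O(|W_{ab}|+\psi^2)$.
Also, $\frac1lD_{aa}-\frac n{l(l-1)}=\frac1l\tg_a+O(n^{-2})$.
Therefore
\begin{equation}
\label{eq.entry drift}
\Big(\mathcal{D}-\frac n{l(l-1)}I\Big)_{ab}
=\frac tn\sum_jH_{aj}\tg_jH_{jb}+O\Big(\frac{|W_{ab}|}n+\frac\psi{n\theta}\Big).
\end{equation}

We first estimate the vector $g_k$ of diagonal entries of $W_k$, for $k\geq k_0$.
Let $\sharp$ be transposition.
For $a=b$, the sum in \eqref{eq.entry drift} is $(\tN\tg)_a$, and Lemmas~\ref{lem.algebra}(iii), \ref{lem.flat} and~\ref{lem.trace} give
\[
\|\tN\tg\|\lesssim\frac{L^{10}}{\sqrt n\,\tau\theta^2}+\Omega\sqrt n\,\Lambda\lesssim\theta^{-3/2}.
\]
Thus the drift of $g$ has norm $O(n^{-1}(\|g\|+\theta^{-3/2}))$.
The diagonal of $R_j$ is the vector $\tN e_j/D_{jj}$.
Its norm is $O(\Lambda\theta^{-1/2})$ at any good step, and its squared norm is $O(L^2/(n\theta^2))$ by Lemma~\ref{lem.rows}.
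By \eqref{eq.freedman}, the martingale part of $g_k$ has norm $O(L^2\theta_k^{-1/2})$.
Since $g_n=0$, Lemma~\ref{lem.gronwall}(i) gives $\|g_k\|\lesssim L^2\theta_k^{-1/2}$.
By Lemma~\ref{lem.a priori}(ii), the same bound holds for $\|\tg_k\|$ when $k>k_0$.

We now return to a single entry.
Cauchy--Schwarz and Lemma~\ref{lem.rows} give
\[
\Big|\sum_jH_{aj}\tg_jH_{jb}\Big|\lesssim\frac{L\psi}{\sqrt\theta}\,\|\tg\|\lesssim\frac{L^3\psi}\theta,
\]
so the drift \eqref{eq.entry drift} is $O(n^{-1}(|W_{ab}|+L^3\psi/\theta))$.
Furthermore, $|(R_j)_{ab}|\lesssim\Lambda^2$, and Lemma~\ref{lem.rows} gives $\E_j|(R_j)_{ab}|^2\lesssim L^2\psi^2/(n\theta)$.
By \eqref{eq.freedman}, each entry of the martingale in \eqref{eq.W sum} is $O(L^2\psi_k)$.
The entries of $W_n$ are $O(L/\sqrt n)$, and $\frac1n\sum_{l>k}\psi_l/\theta_l\leq2\psi_k$.
Lemma~\ref{lem.gronwall}(i) now yields
\[
\max_{a,b\in\I_{k_0}}|(W_{k_0})_{ab}|\lesssim L^3\psi_{k_0}.
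\]
The implied constant depends only on $\delta$, so for large $n$ the left-hand side is less than $\Lambda_{k_0}=L^4\psi_{k_0}$.
Hence $k_0$ is good.
\end{proof}

\end{document}
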